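# Discrete field equations on Lie groupoids for arbitrary variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vankerschaver and Cantrijn characterised the groupoid-valued fields on a planar mesh whose action is stationary under variations made at the vertices. We treat stationarity among all fields with the same boundary values. The space of such fields is in general singular, whereas the known multiplier rule assumes regularity. For proper groupoids we characterise the critical fields on every compact surface, with no regularity assumption. We show that the multiplier rule always holds unless the surface is a sphere with at least three holes or a projective plane with at least two, and that it fails on each of these. We also give the corresponding classification for arbitrary Lie groupoids, and results in every dimension.

## 1. Introduction

### 1.1 The problem

Let $G\rightrightarrows Q$ be a Hausdorff Lie groupoid with source $\alpha$, target $\beta$ and Lie algebroid $A_x=\ker T_x\alpha$. The product $gh$ is defined when $\beta(g)=\alpha(h)$. The groupoid is *proper* if $(\alpha,\beta):G\to Q\times Q$ is a proper map. Examples are pair groupoids, compact groups, gauge groupoids with compact structure group, and groupoids of proper actions. Lie groups need not be connected.

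Let $X$ be a finite connected regular cell complex, for instance a simplicial or polyhedral mesh of any dimension. Write $V$ and $E$ for its vertices and edges, and orient each edge $e$ from $e^-$ to $e^+$. Let $B\subset X$ be a subcomplex, possibly empty.

A *field* is a point $\phi\in Q^V\times G^E$ such that $\phi_e$ is an arrow from $\phi_{e^-}$ to $\phi_{e^+}$, and the product of the $\phi_e^{\pm1}$ around each 2-cell is a unit. Equivalently, it is a morphism to $G$ from the fundamental groupoid of $X$ on $V$. For simply connected $X$ this is a morphism $V\times V\to G$, as in [VC]. An *action* is a smooth function $S$ on $Q^V\times G^E$, for example a sum of Lagrangians over the cells.

A *variation* of $\phi$ is a smooth curve of fields through $\phi$ that is constant on $B$. The variations used in [VC] are the *gauge variations*
$$\phi_e(t)=h_{e^-}(t)^{-1}\,\phi_e\,h_{e^+}(t),\qquad \phi_v(t)=\beta(h_v(t)).$$
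Here $h_v(t)$ has source $\phi_v$, and is a unit if $t=0$ or $v\in B$.

Let $Z_\phi$ be the vector space of solutions of the linearised constraints. These are the fields with values in the tangent groupoid $TG$ that lie over $\phi$ and vanish on $B$. Velocities of gauge variations define a linear map $D:\bigoplus_{v\notin B}A_{\phi_v}\to Z_\phi$. We compare three conditions on $\phi$.

* **(V) Vertex equations:** $dS\circ D=0$. There is one equation in $A^*_{\phi_v}$ for each $v\notin B$. These are the discrete field equations of [VC].
* **(C) Criticality:** the derivative of $S$ along every variation vanishes. Every local extremum with fixed values on $B$ is critical.
* **(M) Multiplier equations:** $dS$ vanishes on $Z_\phi$. Equivalently, $dS$ is a linear combination of the linearised constraints.

Clearly (M) ⇒ (C) ⇒ (V). Put $H_\phi=Z_\phi/\operatorname{im}D$. Let $I_\phi\subset H_\phi$ be the set of *integrable* classes, meaning classes of velocities of variations. If (V) holds, $dS$ induces a linear form on $H_\phi$, which we call the *flux*. Then (C) says that the flux vanishes on $I_\phi$, and (M) says that it is zero.

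Every covector at $\phi$ is the differential of a sum of cell Lagrangians, which we allow to depend on the cell. Hence, at a given field $\phi$:

* (C) ⇔ (V) for all actions if and only if $I_\phi=\{0\}$;
* (C) ⇔ (M) for all actions if and only if $I_\phi$ spans $H_\phi$.

When $G$ is a Lie group, $dS$ is a twisted relative 1-chain $\mu$, the discrete current. Condition (V) reads $\partial\mu=0$, the flux is the homology class of $\mu$, and (M) reads $\mu=\partial\lambda$.

We use the following notation. Fix a vertex $o$, lying in $B$ if $B\ne\emptyset$. Put $\Gamma=\pi_1(X,o)$ and $x=\phi_o$. Let $K$ be the isotropy group at $x$, with Lie algebra $\mathfrak k$, and let $\nu$ be the normal space to the orbit at $x$. The holonomy $\Gamma\to K$ makes $\mathfrak k$ and $\nu$ into local systems. Cup product and bracket give a quadratic map
$$q:H^1(X,B;\mathfrak k)\to H^2(X,B;\mathfrak k),\qquad q(u)=[u\cup u].$$

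### 1.2 Previous results

The field-equation theorem of [VC, §4.2] extends [MPS] to groupoids. It says that, on a quadrangular mesh in $\mathbb R^2$, (V) is equivalent to stationarity under gauge variations. Vankerschaver [Va] related these equations to Euler–Poincaré reduction for Lie groups. Casimiro and Rodrigo [CR] obtained discrete Euler–Poincaré equations on simplicial complexes.

For arbitrary variations, the best result I know is the multiplier rule of Chacón, Fernández and García [CFG], for general group-valued constraints on cell complexes. It assumes *regularity*: the linearised constraint map is onto. For $K$-valued fields on a surface, as defined here, regularity means $H^2(X,B;\mathfrak k)=0$. On an oriented surface with $B=\partial X$, this fails at the trivial field whenever $\dim K>0$. On the torus it fails at every $SU(2)$-valued field.

In deformation theory, Goldman [Go] and Goldman–Millson [GM] proved that the integrable classes are the zeros of $q$ for compact groups and closed oriented surfaces. Relative theories for oriented surfaces appear in [KM, AMM]. This does not decide whether the zeros of $q$ span. Kim and Pansu [KP] analysed $q$ by weight spaces and signatures, in order to study density of smooth points for closed oriented surfaces of large genus. Section 5 uses that idea.

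### 1.3 Results

Surfaces are compact and connected, may be non-orientable, and carry any regular cell structure.

**Theorem 1 (classification).** *Let $X$ be a surface and $B=\partial X$.*

*(a) (C) ⇔ (V) holds for all Lie groupoids, fields and actions if and only if $X$ is a disc.*

*(b) (C) ⇔ (M) holds for all proper groupoids, fields and actions if and only if $X$ is neither a sphere with at least three holes nor a projective plane with at least two holes.*

*(c) (C) ⇔ (M) holds for all Lie groupoids, fields and actions if and only if $X$ is a sphere, a projective plane, a disc, an annulus or a Möbius band.*

The next theorem gives the exact field equations on all surfaces, including the exceptions in (b).

**Theorem 2 (field equations).** *Let $X$ be a surface, $B$ any subcomplex of $\partial X$, and $G$ proper. Put $\nu_0=\nu^\Gamma$ if $B=\emptyset$, and $\nu_0=0$ otherwise. For every field $\phi$ there is an isomorphism*
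$$H_\phi\cong H^1(X,B;\mathfrak k)\oplus\nu_0$$
*with the following property. For any action, $\phi$ is critical if and only if it satisfies (V) and its flux vanishes on $\nu_0$ and on the cone $q^{-1}(0)$.*

**Theorem 3 (any dimension).**

*(a) Suppose that the fundamental group of some component of $B$ has image of finite index in $\Gamma$. Then (C) ⇔ (M) for every Lie groupoid. This covers space-time slabs $Y\times[0,T]$ with fixed ends. If $\Gamma=1$ and $B$ is connected and nonempty, then (V), (C) and (M) coincide.*

*(b) Suppose that $B=\emptyset$ and that $\Gamma$ is a finite direct product of free groups and closed surface groups. Then (C) ⇔ (M) for every proper groupoid. This covers periodic meshes in every dimension.*

*(c) For each $n\ge3$ there are a closed $n$-manifold and an $SO(3)$-valued field on it with $q\equiv0$, $H_\phi\neq0$ and $I_\phi=\{0\}$. So neither the multiplier rule nor Theorem 2 extends to all closed manifolds of any dimension above two.*

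The main new result is Theorem 1(b,c). For the flatness constraint it removes the regularity hypothesis of [CFG], allows groupoids in place of groups, and determines exactly on which surfaces this is possible. The key step is the spanning statement in Proposition 7. To my knowledge, Theorems 2 and 3(b) are also new. The oriented case of Proposition 5 is essentially known; we give a short proof that covers all cases. The counterexamples adapt classical rigidity phenomena, credited where they occur.

## 2. Reduction to the isotropy group

Choose a spanning tree of $X$. For a field $\phi'$, let $\tau_v(\phi')$ be its product along the tree path from $o$ to $v$, and put
$$\psi_e(\phi')=\tau_{e^-}(\phi')\,\phi'_e\,\tau_{e^+}(\phi')^{-1}.$$
For our fixed field write $\tau_v=\tau_v(\phi)$ and $\rho=\psi(\phi)$. Then $\rho$ is a $K$-valued field. The map
$$\rho'\longmapsto(\tau_{e^-}^{-1}\rho'_e\tau_{e^+})_e\tag{1}$$
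sends variations of $\rho$ to variations of $\phi$, and gauge variations to gauge variations. It induces a linear map $j:H_\rho\to H_\phi$ with $j(I_\rho)\subset I_\phi$.

**Lemma 4.**

*(a) If $B\neq\emptyset$, then $j$ is an isomorphism and $j(I_\rho)=I_\phi$.*

*(b) If $B=\emptyset$ and $G$ is proper, there is an isomorphism $H_\phi\cong H_\rho\oplus\nu^\Gamma$ under which*
$$(I_\rho\times0)\cup(0\times\nu^\Gamma)\subset I_\phi\subset I_\rho\times\nu^\Gamma .$$

*(c) If $B=\emptyset$ and $|\Gamma|\le2$, then $I_\phi=H_\phi$ for every $G$.*

*Proof.* The map $j$ is always injective. Indeed, suppose the image of $u\in Z_\rho$ equals $Da$. Its vertex components vanish, so each $a_v$ lies in the isotropy algebra at $\phi_v$. Conjugating by the $\tau_v$ shows that $u$ is a gauge direction.

Let $\phi(t)$ be a variation with $\phi_o(t)=x$. Put $p_v(t)=\tau_v(\phi(t))$ for $v\notin B$, and $p_v(t)=\tau_v$ for $v\in B$. Then $\rho_e(t)=p_{e^-}(t)\phi_e(t)p_{e^+}(t)^{-1}$ is a variation of $\rho$. With $h_v(t)=\tau_v^{-1}p_v(t)$ we have
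$$\phi_e(t)=h_{e^-}(t)^{-1}\big(\tau_{e^-}^{-1}\rho_e(t)\tau_{e^+}\big)h_{e^+}(t).$$
Hence $[\dot\phi]=j[\dot\rho]$. The same formulas apply in $TG$, whose isotropy group at $0_x$ is $TK$. They show that every $z\in Z_\phi$ with $z_o=0$ has its class in $\operatorname{im}j$. This proves (a), since then $o\in B$.

(b) We use the linearisation theorem of Weinstein and Zung in the following form [PPT, §3]. The point $x$ has a neighbourhood $\mathcal U$ such that $G|_{\mathcal U}$ is isomorphic to the product of a pair groupoid and the action groupoid $K\ltimes\mathcal T$, where $\mathcal T$ is an invariant ball in $\nu$. This gives morphisms $\iota:K\ltimes\mathcal T\to G$ and $\mathrm{pr}:G|_{\mathcal U}\to K$, both the identity on $K$, whose composite is the projection to $K$.

Define $\ell:H_\phi\to\nu$ by $\ell[z]=[z_o]$. It is well defined because gauge directions are tangent to orbits. The holonomy of $z$ along a loop has source and target $z_o$, so $\ell$ takes values in $\nu^\Gamma$. If $\ell[z]=0$, we can subtract a gauge direction to make $z_o=0$. Thus $\ker\ell=\operatorname{im}j$.

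Define $\kappa:H_\phi\to H_\rho$ by $\kappa[z]=[T\mathrm{pr}(\psi(z))]$. A gauge variation conjugates $\psi$ by $h_o(t)$, so $\kappa$ is well defined. Applying $\mathrm{pr}\circ\psi$ to a variation shows that $\kappa(I_\phi)\subset I_\rho$. Applying $\psi$ to the field (1) gives a gauge transform of $\rho'$, so $\kappa j=\mathrm{id}$.

Finally let $y\in\nu^\Gamma$. Since $\alpha$ is a submersion, there are curves of arrows $\tau_v(t)$ with source $\iota(ty)$, with $\tau_v(0)=\tau_v$, and with $\tau_o(t)$ a unit. Each $\rho_e$ fixes $y$, so
$$\phi_e(t)=\tau_{e^-}(t)^{-1}\,\iota(\rho_e,ty)\,\tau_{e^+}(t)$$
is a variation. Its class satisfies $(\kappa,\ell)=(0,y)$. Hence $(\kappa,\ell)$ is the required isomorphism.

(c) A field amounts to a homomorphism from $\Gamma$ to some isotropy group, together with arrows $\tau_v$, $v\ne o$, starting at the base point of that group. The same holds for $TG$. If $\Gamma=1$, these homomorphisms form the manifold $Q$. If $\Gamma=\mathbb Z/2$, they form the fixed set of the smooth involution $g\mapsto g^{-1}$. This is a submanifold, and its tangent bundle is the fixed set of inversion in $TG$. Since $\alpha$ is a submersion, in both cases the fields form a manifold whose tangent vectors are exactly the $TG$-valued fields. ∎

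## 3. The constraint in cochains

We now study the $K$-valued field $\rho$. Subdividing $X$ changes neither $H_\rho$ nor $I_\rho$. Indeed, variations restrict to the coarser complex. They extend to the finer one once each new vertex is joined to an old one by a path, taken inside $B$ if the vertex lies in $B$. So we may assume that $X$ is simplicial with ordered vertices.

On the universal cover write $\rho_{01}=f_0^{-1}f_1$ for each edge $01$, where $f$ is an equivariant map from the vertices to $K$. The nearby fields that agree with $\rho$ on $B$ are $f_0^{-1}e^{u_{01}}f_1$, where $u\in C^1(X,B;\mathfrak k)$ is small and
$$F(u)_{012}:=\log\big(e^{u_{01}}e^{u_{12}}e^{-u_{02}}\big)=0\tag{2}$$
on each triangle. The Baker–Campbell–Hausdorff formula gives
$$F(u)=\delta u+F_2(u)+O(|u|^3),\qquad F_2(u)=\tfrac12[u\cup u]\ \text{ if }\delta u=0,$$
with $F_2$ quadratic. Gauge directions are relative coboundaries. Expanding a curve of solutions to second order, we obtain
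$$H_\rho=H^1(X,B;\mathfrak k),\qquad I_\rho\subset q^{-1}(0).\tag{3}$$
Equation (2) involves only $\mathfrak k$ and its $\Gamma$-action. A class that is integrable in an invariant subalgebra is therefore integrable in $\mathfrak k$.

We need one further observation.

**(∗)** *Let $\eta\in C^0(X;\mathfrak k)$ be an absolute cochain with $\delta\eta=0$ on $B$. Adding $\delta\eta$ to a relative cocycle $u$ changes neither $q(u)$ nor the integrability of $u$.*

For a relative cocycle $v$, both $[\delta\eta\cup v]=\delta[\eta\cup v]$ and $[v\cup\delta\eta]=-\delta[v\cup\eta]$ are relative coboundaries. This gives the first claim. For the second, replace a curve of solutions $e^{u_{01}(t)}$ by $e^{-t\eta_0}e^{u_{01}(t)}e^{t\eta_1}$. This still solves (2), and it equals $1$ on the edges of $B$.

**Proof of Theorem 3(a).** Let $B_0$ be the given component. On $H^1$ with coefficients in a real vector space, restriction to a subgroup of finite index is injective, and so is inflation. Hence $H^1(X;\mathfrak k)\to H^1(B_0;\mathfrak k)$ is injective. Every relative cocycle is therefore of the form $\delta\eta$ with $\eta$ absolute, and is integrable by (∗). Lemma 4(a) gives $I_\phi=H_\phi$. If $\Gamma=1$ and $B$ is connected and nonempty, then $H^1(X,B;\mathfrak k)=0$, so $H_\phi=0$. ∎

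## 4. Integrable classes on a surface

Let $X$ be a surface with orientation character $w:\Gamma\to\{\pm1\}$. In this section and the next, $\mathfrak k$ carries an inner product invariant under $\Gamma$ and $\operatorname{ad}\mathfrak k$. One exists when $G$ is proper, since $K$ is then compact. Put
$$\mathfrak z_+=\mathfrak k^\Gamma,\qquad \mathfrak z_-=\{\xi\in\mathfrak k:\gamma\xi=w(\gamma)\xi\text{ for all }\gamma\in\Gamma\}.$$
These spaces coincide if $X$ is orientable.

Poincaré–Lefschetz duality identifies $H^2(X,\partial X;\mathfrak k)$ with $\mathfrak z_-$, in such a way that
$$\langle[u\cup v],\xi\rangle=\int_X\langle[\xi,u]\cup v\rangle\qquad(\xi\in\mathfrak z_-).\tag{4}$$
The integral is the perfect pairing between $H^1(X;\mathfrak k\otimes w)$ and $H^1(X,\partial X;\mathfrak k)$.

**Proposition 5.** *For every subcomplex $B\subset\partial X$ we have $I_\rho=q^{-1}(0)$.*

*Proof.* Let $u$ be a relative cocycle with $q(u)=0$. Consider the linear map
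$$L_u:H^1(X,B;\mathfrak k)\to H^2(X,B;\mathfrak k),\qquad L_uv=[u\cup v].$$

Suppose first that $L_u$ is onto. For relative cocycles $v$ and relative 1-cochains $y$, the map
$$\Psi(t,v,y)=t^{-2}F(tv+t^2y)$$
extends analytically to $t=0$, where it equals $\delta y+\frac12[v\cup v]$. Choose $y_0$ with $\Psi(0,u,y_0)=0$. At this point the derivative in $y$ covers the coboundaries, and the derivative in $v$ induces $L_u$ in cohomology. Every 2-cochain on a surface is a cocycle, so the derivative in $(v,y)$ is onto. The implicit function theorem gives zeros $(t,v(t),y(t))$ of $\Psi$ with $v(0)=u$. Then $tv(t)+t^2y(t)$ solves (2) and has velocity $u$.

If $B\ne\partial X$, then $X$ collapses from a free boundary edge onto a graph containing $B$. So $H^2(X,B;\mathfrak k)=0$, and we are done.

Let $B=\partial X$. We use induction on $\dim\mathfrak k$, the case $\mathfrak k=0$ being trivial. The algebra $\mathfrak k$ is the $\Gamma$-invariant direct sum of its centre and $[\mathfrak k,\mathfrak k]$. Equation (2) splits accordingly and is linear on the centre. So we may assume that the centre is zero and that $L_u$ is not onto.

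By (4), there is then a nonzero $\xi\in\mathfrak z_-$ with $[\xi,u]=0$ in $H^1(X;\mathfrak k\otimes w)$. Split $\mathfrak k=\mathfrak k'\oplus\mathfrak k''$ into the kernel and image of the skew operator $\operatorname{ad}\xi$, and write $u=u'+u''$. Both summands are $\Gamma$-invariant, and $\operatorname{ad}\xi:\mathfrak k''\to\mathfrak k''\otimes w$ is an isomorphism of local systems. Hence $u''=\delta\eta$ for an absolute cochain $\eta$.

By (∗), $q(u')=0$. This also holds with coefficients in $\mathfrak k'$, which is a direct summand. As $\xi$ is not central, $\mathfrak k'$ is a proper subalgebra. By induction $u'$ is integrable, and by (∗) so is $u$. ∎

**Proof of Theorem 2.** Lemma 4(a,b) and (3) give the isomorphism. By Lemma 4 and Proposition 5, the span of $I_\phi$ is $\operatorname{span}q^{-1}(0)\oplus\nu_0$. A field is critical exactly when (V) holds and the flux vanishes on this span. ∎

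## 5. The integrable classes span

From now until Section 7, $B=\partial X$. We abbreviate $H^1(X,\partial X;U)$ to $H^1(U)$. Let $\widehat X$ be the closed surface obtained by capping the boundary circles with discs. Let $Y=X$ if $X$ is orientable, and let $Y$ be the orientation double cover otherwise.

A *twisted unitary system* is an orthogonal representation $U$ of $\Gamma$ with an orthogonal complex structure $J$ such that $\gamma J=w(\gamma)J\gamma$. It defines a quadratic form
$$\sigma_U(u)=\int_X\langle Ju\cup u\rangle\qquad(u\in H^1(U)).$$
On $Y$ the system $U$ is unitary, of complex rank $n$, say. List the eigenvalues other than $1$ of the holonomies around all oriented boundary circles of $Y$, with multiplicity, as $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_N}$ with $0<\theta_k<1$. Let $g$ be the genus of $Y$, let $m=\dim_{\mathbb C}H^0(Y;U)$, and put
$$R=n(2g-2)+N+2m,\qquad s=\sum_{k=1}^N(1-2\theta_k).$$

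We use the Atiyah–Patodi–Singer signature theorem for surfaces ([APS, §2]; see also [KPW]). It states that the Hermitian form $\sigma_Y(u)=\int_Y\langle Ju\cup u\rangle$ on $H^1(Y,\partial Y;U)$ has signature $\pm s$, the sign depending only on conventions.

**Lemma 6.** *The form $\sigma_U$ is zero if $R=0$, indefinite if $|s|<R$, and semidefinite and nonzero if $|s|=R>0$. If $\chi(\widehat X)\le0$, then the null vectors of $\sigma_U$ span $H^1(U)$.*

*Proof.* By duality, the complex rank of $\sigma_Y$ is the rank of $H^1(Y,\partial Y;U)\to H^1(Y;U)$. Let $Y$ have $r$ boundary circles, and put $m_0=\dim H^0(Y,\partial Y;U)$. By the Euler characteristic and duality, the domain of this map has dimension $n(2g-2+r)+m+m_0$. By the exact sequence of the pair, its kernel has dimension $(nr-N)-m+m_0$. So the rank is $R$, which proves the first assertion for $\sigma_Y$.

Suppose $X$ is non-orientable. The deck involution anticommutes with $J$, so $H^1(Y,\partial Y;U)=H^1(U)\oplus JH^1(U)$, the first summand being the invariant part. For invariant classes $u,v$ we have $\int_Y\langle u\cup v\rangle=0$, because the involution reverses orientation. Hence
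$$\sigma_Y(u+Jv)=2\sigma_U(u)+2\sigma_U(v),$$
and the first assertion passes to $\sigma_U$.

If $\chi(\widehat X)\le0$, then $g\ge1$. When $N>0$ we get $|s|<N\le R$. When $N=0$ we get $s=0$. So $\sigma_U$ is zero or indefinite, and the null vectors of such a real quadratic form span. ∎

**Proposition 7.** *If $\chi(\widehat X)\le0$, then $q^{-1}(0)$ spans $H^1(\mathfrak k)$.*

*Proof.* Let $W$ be the span of $q^{-1}(0)$. Put $\mathfrak z=\mathfrak z_++\mathfrak z_-$, the subalgebra fixed by $\ker w$, and $\mathfrak m=\mathfrak z^\perp$. Both are invariant under $\Gamma$ and $\operatorname{ad}\mathfrak z$. By (4),
$$q(u+v)=q(u)+q(v)\qquad\big(u\in H^1(\mathfrak m),\ v\in H^1(\mathfrak z)\big).\tag{5}$$
Fix a maximal abelian subspace $\mathfrak a$ of $\mathfrak z_-$.

*Step 1: $H^1(\mathfrak z)\subset W$.* The local system $\mathfrak z$ is a direct sum of invariant lines. The map $q$ vanishes on classes with values in a single line.

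*Step 2: every element of $\mathfrak z_-\cap\mathfrak a^\perp$ equals $q(v)$ for some $v\in H^1(\mathfrak z)$.* Choose $\eta\in\mathfrak a$ on which no nonzero weight of $\mathfrak a$ in $\mathfrak k\otimes\mathbb C$ vanishes. Then $\eta$ and $\mathfrak a$ have the same centraliser.

Suppose $\zeta\in\mathfrak z_-$ is orthogonal to the subspace $[\mathfrak z_+,\eta]\subset\mathfrak z_-$. Then $[\eta,\zeta]$ lies in $\mathfrak z_+$ and is orthogonal to $\mathfrak z_+$, so it vanishes. Maximality of $\mathfrak a$ gives $\zeta\in\mathfrak a$. Therefore
$$\mathfrak z_-\cap\mathfrak a^\perp\subset[\mathfrak z_+,\eta].$$

Since $\chi(\widehat X)\le0$, we have $H^1(\widehat X;\mathbb R)\neq0$. Write $\mathbb R_w$ for the orientation system. By duality there are classes $b_+\in H^1(\widehat X;\mathbb R)$ and $b_-\in H^1(\widehat X;\mathbb R_w)$ with $\int b_+\cup b_-=1$. Represent them by cocycles vanishing on the capping discs, so that they define classes of $(X,\partial X)$. For $\xi\in\mathfrak z_+$ we then have
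$$q(b_+\otimes\xi+b_-\otimes\eta)=2[\xi,\eta].$$
This proves Step 2.

*Step 3: $H^1(\mathfrak m)\subset W$.* The commuting skew operators $\operatorname{ad}\zeta$, $\zeta\in\mathfrak a$, give an orthogonal decomposition
$$\mathfrak m=\mathfrak m_0\oplus\bigoplus_\lambda\mathfrak m_\lambda,$$
with one $\lambda\in\mathfrak a^*$ from each pair $\pm\lambda$ of nonzero weights. Here $\operatorname{ad}\zeta$ vanishes on $\mathfrak m_0$ and equals $\lambda(\zeta)J_\lambda$ on $\mathfrak m_\lambda$, for an orthogonal complex structure $J_\lambda$.

The group $\Gamma$ acts on $\mathfrak a$ by the sign $w$. So it preserves every summand, and each $(\mathfrak m_\lambda,J_\lambda)$ is a twisted unitary system. For $\zeta\in\mathfrak a$, formula (4) gives
$$\langle q(u),\zeta\rangle=0\ \text{ on }H^1(\mathfrak m_0),\qquad \langle q(u),\zeta\rangle=\lambda(\zeta)\,\sigma_{\mathfrak m_\lambda}(u)\ \text{ on }H^1(\mathfrak m_\lambda).$$
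By Lemma 6, $H^1(\mathfrak m)$ is therefore spanned by classes $u$ with $q(u)\perp\mathfrak a$. For such a class, Step 2 gives $v\in H^1(\mathfrak z)$ with $q(v)=-q(u)$. By (5), $q(u+v)=0$. By Step 1, $v\in W$. Hence $u\in W$. ∎

## 6. Proof of Theorem 1

### 6.1 Sufficiency

For the disc, the annulus and the Möbius band, a boundary circle generates a subgroup of index at most two in $\Gamma$. So Theorem 3(a) applies, and for the disc it also gives (C) ⇔ (V). Lemma 4(c) covers the sphere and the projective plane. This proves sufficiency in (a) and (c).

Every other surface allowed in (b) has $\chi(\widehat X)\le0$. For these, Theorem 2 and Proposition 7 give (C) ⇔ (M).

### 6.2 Necessity in (a)

If $X$ is closed, take the groupoid $\mathbb R\rightrightarrows\mathbb R$ consisting only of units. The fields are the constants, and $I_\phi=\mathbb R$.

If $X$ has boundary and is not a disc, take $K=O(2)$ with holonomy $\gamma\mapsto\operatorname{diag}(1,w(\gamma))$. Then $\mathfrak k=\mathbb R_w$ is abelian, so (2) is linear. Hence $I_\phi=H^1(\mathbb R_w)\cong H_1(X;\mathbb R)\ne0$.

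### 6.3 Necessity in (b)

We first construct a twisted unitary system $U=\mathbb C^n$ for which $\sigma_U$ is semidefinite and nonzero.

*Sphere with $r\ge3$ holes.* Here $\Gamma=\langle c_1,\dots,c_r\mid c_1\cdots c_r\rangle$. Let each $c_k$ act on $\mathbb C$ by $e^{2\pi i/r}$. Then $N=r$, $m=0$, and $s=R=r-2>0$.

*Projective plane with $r\ge2$ holes.* Here $\Gamma=\langle a,c_1,\dots,c_r\mid a^2c_1\cdots c_r\rangle$, with $w(a)=-1$ and $w(c_k)=1$. On $\mathbb C^2$ put
$$a(z_1,z_2)=(-\bar z_2,\bar z_1),\qquad c_k=e^{\pi i/r}.$$
The relation holds because $a^2=-1$. The cover $Y$ is a sphere with $2r$ holes, whose oriented boundary loops are the $c_k$ and the $ac_k^{-1}a^{-1}$. All of these act by $e^{\pi i/r}$. So $N=4r$, $m=0$, and $s=R=4r-4>0$.

In both cases Lemma 6 shows that $\sigma_U$ is semidefinite and nonzero. Let $K$ be the compact group of projective unitary and antiunitary transformations of $\mathbb P(U\oplus\mathbb C)$. Let $\gamma\in\Gamma$ act on the added line $\mathbb C$ trivially if $w(\gamma)=1$, and by complex conjugation otherwise. This defines a holonomy $\Gamma\to K$, and
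$$\mathfrak k=\mathfrak{su}(n+1)\cong\mathfrak u(n)\oplus U$$
as local systems.

Let $\xi$ be the central element of $\mathfrak u(n)$ that acts on $U$ as $J$. Then $\xi\in\mathfrak z_-$. With a suitably scaled inner product, (4) gives $\langle q(u),\xi\rangle=\sigma_U(u_U)$, where $u_U$ is the $U$-component of $u$. The zeros of a nonzero semidefinite form make up a proper linear subspace. By (3), the integrable classes do not span.

In the first case one may take $K=SO(3)$. That example expresses the rigidity of a degenerate spherical polygon; compare [KM].

### 6.4 Necessity in (c)

A surface outside the list is either closed with $\chi(X)\le0$, or has boundary and $\chi(X)<0$.

*Closed surfaces.* There is a surjection $\Gamma\to\mathbb Z$. Let $G=\mathbb Z\ltimes\mathbb R$, where the generator acts by the diffeomorphism $y\mapsto y+y^3$. Take a field with all vertex values $0$ and with this surjection as holonomy.

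Along a variation the integer labels are constant. So $\phi_o(t)$ is fixed by the generator and equals $0$, and the variation is constant. But the generator has derivative $1$ at $0$, so the tangent vector equal to $1$ at all vertices defines an element of $Z_\phi$. Since $A=0$, we get $I_\phi=\{0\}\ne H_\phi$.

*Surfaces with boundary.* This example is a variant of Goldman's rigidity argument [Go]. Give $X$ a hyperbolic metric with geodesic boundary. Since $\Gamma$ is free, the holonomy lifts to the group $SL^\pm_2(\mathbb R)$ of matrices of determinant $\pm1$, and the determinant of the lift is $w$.

Let $U=\mathbb R^2$, with area form $\omega$. Let $K$ be the semidirect product of $SL_2^\pm(\mathbb R)$ with the Heisenberg group of $(U,\omega)$. Then $\mathfrak k=\mathfrak{sl}_2\oplus U\oplus\mathbb R_w$, and the $\mathbb R_w$-component of $q(u)$ is
$$\sigma(u_U)=\int_X\omega(u_U\cup u_U).$$
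By (3), it suffices to show that $H^1(U)\neq0$ and that $\sigma$ is definite.

The Euler characteristic gives $\dim H^1(U)\ge-2\chi(X)>0$. The boundary holonomies are hyperbolic, so $H^*(\partial X;U)=0$, and $\sigma$ is nondegenerate by duality. It remains to prove that $\sigma$ is semidefinite.

Let $\Sigma$ be the double of $Y$, a closed oriented hyperbolic surface of genus $p\ge2$. Its holonomy lifts to $SL_2(\mathbb R)$, and the lifts form a torsor under $H^1(\Sigma;\mathbb Z/2)$. This group surjects onto $H^1(Y;\mathbb Z/2)$, because $Y$ is a retract of $\Sigma$. So our lift on $Y$ extends to $\Sigma$. Pulling classes back to $Y$ and extending them by zero, we reduce to showing that $\sigma$ is definite on $H^1(\Sigma;U)$.

This is the classical Eichler–Shimura computation. A holomorphic automorphic form $f$ of weight three on the upper half-plane gives a closed $U$-valued form
$$\vartheta=\operatorname{Re}\big(f(z)\,(z,1)^{T}dz\big)$$
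on $\Sigma$. With $z=x+iy$, it satisfies $\omega(\vartheta\wedge\vartheta)=2y|f|^2\,dx\wedge dy$. So $f\mapsto[\vartheta]$ is injective and $\sigma$ is positive definite on its image. The forms $f$ are the sections of a line bundle of degree $3p-3$. By Riemann–Roch they make up a space of real dimension $4p-4$, which equals $\dim H^1(\Sigma;U)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3(b) and (c)

When $B=\emptyset$, we have $H_\rho=H^1(\Gamma;\mathfrak k)$, and $I_\rho$ consists of the classes tangent to curves of homomorphisms $\Gamma\to K$. We write $\rho$ also for the holonomy.

**(b)** Call $\Gamma$ *good* if $I_\rho$ spans $H^1(\Gamma;\mathfrak k)$ for every homomorphism $\rho$ to every compact Lie group. Finitely generated free groups are good, since there are no relations. Closed surface groups are good by Theorem 1(b). By Lemma 4(b), it suffices to show that a product $\Gamma_1\times\Gamma_2$ of good groups is good.

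Let $u$ be a cocycle. For $\gamma_1\in\Gamma_1$ and $\gamma_2\in\Gamma_2$, commutativity gives
$$(\gamma_1-1)u(\gamma_2)=(\gamma_2-1)u(\gamma_1).\tag{6}$$
The orthogonal projection $P$ onto $\mathfrak k^{\Gamma_2}$ is the Haar average over the closure of the image of $\Gamma_2$ in $\operatorname{End}\mathfrak k$. It therefore lies in the affine hull of that image. Taking the corresponding finite affine combination of the equations (6), we find $y\in\mathfrak k$ with
$$(\gamma_1-1)y=(P-1)u(\gamma_1)\quad\text{for all }\gamma_1\in\Gamma_1.$$
After adding the coboundary of $y$, we have $u(\Gamma_1)\subset\mathfrak k^{\Gamma_2}$. Then (6) gives $u(\Gamma_2)\subset\mathfrak k^{\Gamma_1}$, and so $u(\gamma_1\gamma_2)=u(\gamma_1)+u(\gamma_2)$.

The first summand is a cocycle for the homomorphism from $\Gamma_1$ to the centraliser of $\rho(\Gamma_2)$. This centraliser is compact and has Lie algebra $\mathfrak k^{\Gamma_2}$. Since $\Gamma_1$ is good, the class of this cocycle is a linear combination of classes tangent to deformations inside the centraliser. Each such deformation extends to $\Gamma_1\times\Gamma_2$ by keeping $\rho|_{\Gamma_2}$ fixed. The second summand is treated in the same way.

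**(c)** The example combines the $(3,3,3)$ triangle group, used by Lubotzky and Magid [LM], with the nilpotent examples of [GM]. Let $M$ be the closed oriented Seifert 3-manifold with fundamental group
$$\Gamma=\langle c_1,c_2,c_3,h\mid h\text{ central},\ c_1^3=c_2^3=c_3^3=h,\ c_1c_2c_3=1\rangle .$$
In the abelianisation $3h=0$, so the abelianisation is finite. Thus $H^1(\Gamma;\mathbb R)=0$. Also $H^2(\Gamma;\mathbb R)=0$, since it injects into $H^2(M;\mathbb R)$, which vanishes by duality. For $n=3$ take $X=M$. For $n\ge4$ take any closed smooth $n$-manifold with fundamental group $\Gamma$.

Define $\rho:\Gamma\to SO(3)$ by sending $h$ to $1$, and each $c_k$ to the rotation by $2\pi/3$ about one fixed axis. Then $\mathfrak k=\mathbb R\oplus\mathbb C$ and $H_\rho=H^1(\Gamma;\mathbb C)$.

This space is nonzero. Indeed, the rotations of $\mathbb C$ by $2\pi/3$ about the suitably ordered vertices of an equilateral triangle have product $1$ and no common fixed point. Since $[\mathbb C,\mathbb C]\subset\mathbb R$ and $H^2(\Gamma;\mathbb R)=0$, the map $q$ vanishes in group cohomology, and hence on $X$.

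We claim that every homomorphism $\rho'$ near $\rho$ has abelian image. If $\rho'(h)\neq1$, then $\rho'(h)$ is a rotation by a small angle, and its centraliser is a circle. If $\rho'(h)=1$, then each $\rho'(c_k)$ is a rotation by $2\pi/3$, about a unit vector $e_k$ close to the original axis. Lift the first two to the quaternions $\frac12+\frac{\sqrt3}2e_k$. Their product has real part $\frac14-\frac34\,e_1\cdot e_2$, which is close to $-\frac12$. It must equal $\pm\frac12$, since the product represents $\rho'(c_3)^{-1}$. Hence $e_1=e_2$, which proves the claim.

So every curve of homomorphisms through $\rho$ factors, near $\rho$, through the finite abelianisation of $\Gamma$. Its velocity comes from a cocycle of a finite group and is therefore a coboundary. Thus $I_\rho=\{0\}$. ∎
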